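# Static Ordering Guarantees for Inventory Systems with Lead Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider periodic-review inventory systems with lost sales or with two suppliers, under i.i.d. demand and long-run average cost. Optimal policies for these systems depend on every outstanding order. The standard alternatives order up to fixed targets, subject to a fixed cap on the order size. We prove guarantees for these rules that hold for every demand distribution with finite mean, all lead times, and all cost parameters. For dual sourcing, the best capped dual-index policy costs at most 9/2 times the optimum. To our knowledge, no constant was previously known for this class. For lost sales, the best capped base-stock policy costs at most twice the optimum, improving the best known factor of 7/3. The cap cannot be removed, as the best plain base-stock policy can be worse than the optimum by an arbitrarily large factor. However, when the lost-sales penalty exceeds the cost of holding a unit for the lead time plus one period, plain base-stock has a guarantee below 2, which tends to the golden ratio as the penalty grows.

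## 1. Introduction

A retailer whose customers leave when the shelf is empty must order stock well before it knows what it will sell. A manufacturer with a slow, cheap supplier and a fast, expensive one faces the same problem, with expedited orders in place of lost sales. In both cases the optimal decision is *dynamic*. It depends on the arrival date of every outstanding order, so the state space grows exponentially with the lead time.

Firms therefore use *static* rules, specified by a few fixed numbers. A capped base-stock policy orders a fixed amount each period until the inventory position reaches a target. A capped dual-index policy adds a second target for the fast supplier. Both perform very well numerically. We ask how far from optimal they can be in the worst case.

Our approach comes from Bergquist and Elmachtoub (2023), who study pricing in queues. They run a static policy at the average arrival rate of the optimal dynamic policy, stop it at a cutoff, and compare the two through Jensen's inequality and Little's law. Here the averaged rate is an order rate, and the cutoff is a limit on the inventory position. The new difficulty is that the static system has no usable stationary distribution. We instead bound its shortages by an interval-covering problem, and we bound the optimum from below by an interval-packing problem.

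Our main contributions are as follows.

- Theorem 1 gives bi-criteria guarantees for lost sales. In particular, one capped base-stock policy has at most twice the inventory and twice the lost sales of the benchmark. This yields a factor of 2.
- Theorem 2 treats plain base-stock policies. Let $\kappa$ be the penalty divided by the cost of holding a unit for the lead time plus one period. The guarantee is below 2 for $\kappa>1$. It is at most 1.80, 1.69, and 1.64 for $\kappa=2$, 5, and 20.
- Theorem 3 shows that plain base-stock policies have no universal guarantee.
- Theorem 4 gives a factor of 9/2 for capped dual-index policies, for any pair of lead times.

We do not claim that the constants 2 and 9/2 are tight.

### 1.1. Literature Review

We group earlier work by whether its guarantees are asymptotic or universal.

The lost-sales model goes back to Karlin and Scarf (1958), and Zipkin (2008) documents its difficulty. Base-stock policies are asymptotically optimal as the penalty grows (Huh et al. 2009). Constant orders are asymptotically optimal as the lead time grows (Goldberg et al. 2016, Xin and Goldberg 2016). Capped base-stock policies combine the two (Johansen and Thorstenson 2008, Xin 2021). For dual sourcing, Veeraraghavan and Scheller-Wolf (2008) introduce dual-index policies. Sun and Van Mieghem (2019) add the cap and prove optimality in a robust model. Xin and Goldberg (2018) show that a constant regular order is asymptotically optimal for long regular lead times.

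Among universal results, Levi et al. (2008) prove a factor of 2 for lost sales. Their dual-balancing policy allows more general demand than ours, but it uses the entire pipeline. The closest work to ours is Xin (2026), which proves a factor of 7/3 for capped base-stock policies in our lost-sales model (see Chen et al. 2026). For continuous review with Poisson demand, Xin (2022) studies 1.79-approximations for both models, and Tong and Xu (2026) improve the asymptotic guarantees. We know of no universal guarantee for capped dual-index policies under periodic review.

Several of our tools have earlier sources.

- Replacing a stationary pipeline by its mean is the method of Xin and Goldberg (2016, 2018). As we understand it, the argument of Xin (2026) starts from the same two averages as ours, and we claim no novelty for inequality (5) or Lemma 4. Our improvement comes from raising the cap above the average rate and from the cover in Lemma 3.
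- The link between dual sourcing and lost sales is due to Veeraraghavan and Scheller-Wolf (2008) and Sheopuri et al. (2010).
- Restarting a random walk at a first crossing is a standard device in maximal inequalities.
- The multi-scale weights in Theorem 3 follow an idea of Ganguly et al. (2024), who show that finite variance does not ensure linear growth in last-passage percolation. We give a self-contained version.

### 1.2. Organization

Section 2 defines the model and the averages from which we build our policies. Section 3 treats lost sales, and Section 4 treats dual sourcing. Section 5 concludes.

## 2. Model

Demands $D_1,D_2,\dots$ are i.i.d. and nonnegative, with mean $\mu\in(0,\infty)$. Quantities are real numbers. For a sequence $x$ and an interval $J=(i,j]$, we write $x(J)=x(i,j]=x_{i+1}+\dots+x_j$. We extend the demands to an i.i.d. sequence indexed by $\mathbb Z$ and let $\mathcal F_t=\sigma(D_s:s\le t)$.

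In the *dual-sourcing* model, the regular supplier has lead time $L$ and the fast supplier has lead time $L_e<L$. Put $n=L+1$, $\ell=L_e+1$, and $d=n-\ell$. Let $q_t\ge0$ and $e_t\ge0$ be the regular and expedited amounts that arrive in period $t$. Orders are placed before the period's demand is seen. Thus $q_t$ depends only on $\mathcal F_{t-n}$ and $e_t$ only on $\mathcal F_{t-\ell}$, apart from independent randomization. The net inventory satisfies

$$I_t=I_{t-1}+q_t+e_t-D_t. \tag{1}$$

In the *lost-sales* model, $e_t$ is the unmet demand in period $t$. Then (1) holds with $I_t\ge0$, and we put $\ell=0$ and $d=n$.

### 2.1. Objectives

Let $h,b,c>0$ be the holding cost, the backlog cost, and the expediting premium or lost-sales penalty. As usual, the regular unit cost is normalized to zero. With $G(x)=hx^++bx^-$, the cost of a policy $\pi$ is

$$\mathcal C(\pi)=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T E\big[G(I_t)+ce_t\big].$$

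Let $\mathrm{OPT}$ be the infimum of $\mathcal C(\pi)$ over all policies and deterministic initial states.

The *capped base-stock policy* $\pi^{S,u}$ orders up to inventory position $S\ge0$, but never orders more than $u$ in a period. It starts empty. Its cumulative deliveries $Q_t$ and cumulative sales $A_t$ satisfy $A_0=0$, $Q_t=0$ for $t<n$, and

$$A_t=\min\{A_{t-1}+D_t,\;Q_t\},\qquad Q_t=\min\{Q_{t-1}+u,\;S+A_{t-n}\}\quad(t\ge n). \tag{2}$$

Its on-hand inventory is $O_t=Q_t-A_t$. The plain *base-stock policy* is $\pi^{S,\infty}$.

A *capped dual-index policy* has parameters $S^e\le S^r$ and $u$. In each period, it first expedites to bring the net inventory plus all orders due within $L_e$ periods up to $S^e$. It then orders from the regular supplier to bring the total inventory position up to $S^r$, subject to the cap $u$. It starts with net inventory $S^e$ and nothing on order. We include single sourcing as the case $S^e=-\infty$, $u=\infty$, started at $S^r$.

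### 2.2. Averaging and Static Policies

We first replace an arbitrary policy by a stationary one. Let $\Theta$ be the shift with $D_t=D_0\circ\Theta^t$. A *plan* is an integrable process $(q_t,e_t,I_t)=(q_0,e_0,I_0)\circ\Theta^t$, $t\in\mathbb Z$, that satisfies (1) and the sign constraints of the model. We require $q_t$, $e_t$, and $I_t$ to be measurable with respect to $\mathcal F_{t-n}$, $\mathcal F_{t-\ell}$, and $\mathcal F_t$, respectively.

**Lemma 1.** *For every policy $\pi$ of finite cost, there is a plan with $E[G(I_0)+ce_0]\le\mathcal C(\pi)$.*

*Proof.* By Jensen's inequality, averaging out any randomization does not increase the cost. For $x\in\{q,e,I\}$, let $x^T=T^{-1}\sum_{t=1}^Tx_t\circ\Theta^{-t}$. These variables have the signs and measurability required at time 0. Equation (1) gives

$$I^T-I^T\circ\Theta^{-1}=q^T+e^T-D_0+\big(I_0-I_T\circ\Theta^{-T-1}\big)/T.$$

Since the cost is finite, $E|I_T|$ is bounded along a subsequence. Along it, the last term tends to zero in $L^1$, and $q^T,e^T,I^T$ are bounded in $L^1$.

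By Komlós (1967), an $L^1$-bounded sequence has a subsequence all of whose further subsequences have almost surely convergent Cesàro means, with an integrable limit. Apply this to the three sequences in turn. The limits and their shifts form a plan. Convexity and Fatou's lemma give the cost bound. ∎

It therefore suffices to compare our policies with an arbitrary plan, which we fix from now on. Define

$$r=Eq_0,\qquad \delta=Ee_0=\mu-r,\qquad X_t=D_t-r,\qquad \tilde q_t=q_t-r.$$

Our bounds involve the extremes of the random walk with steps $X_t$:

$$M=\max_{0\le k\le d}X(0,k],\qquad W=\max_{0\le k\le d}\big(-X(0,k]\big),\qquad V=EW,\qquad f(y)=E(M-y)^+.$$

Reversing time shows that $M-X(0,d]$ has the law of $W$. Hence

$$f(0)=EM=d\delta+V. \tag{3}$$

The function $f$ is nonincreasing and 1-Lipschitz.

## 3. Lost-Sales Guarantees

In this section $d=n$, and we write $z=EI_0$. The plan costs $hz+c\delta$. By Little's law, its average inventory position after ordering is $nr+z$. We state the results first and prove them in the subsections that follow.

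**Theorem 1.** *For $\theta\in[0,1]$, let $S=nr+(1+\theta)z$ and $u=r+\theta z/n$. Then $\pi^{S,u}$ has average inventory at most $(1+\theta)z$ and lost-sales rate at most $2\delta+(1-\theta)z/n$. Taking $\theta=1$ gives*

$$\inf_{S,u}\mathcal C(\pi^{S,u})\le2\,\mathrm{OPT}.$$

The optimal policy is not needed to find such parameters. The proof uses only the inequality $f(z)\le n(\mu-r)$. Minimizing $hz+c(\mu-r)$ subject to it is a convex program in the two variables $r\in[0,\mu]$ and $z\ge0$. Its solution yields a policy with the same factor of 2.

When the penalty is large, we obtain a better bound without the cap. Let $\kappa=c/(hn)$.

**Theorem 2.** *For $\theta\in(0,1]$, let $S=nr+z+\theta(V+n\delta)$. Then $\pi^{S,\infty}$ has lost-sales rate at most $\delta/\theta$, and*

$$\mathcal C(\pi^{S,\infty})\le(1+\theta)\,hz+\Big(\frac1\theta+\frac{\theta+1/\theta-1}{\kappa}\Big)c\delta. \tag{4}$$

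*Consequently, for $\kappa\ge1$,*

$$\inf_S\mathcal C(\pi^{S,\infty})\le\Bigg(1+\frac{2}{1+\sqrt{(5\kappa-3)/(\kappa+1)}}\Bigg)\mathrm{OPT}.$$

This factor decreases from 2 at $\kappa=1$ to $(1+\sqrt5)/2$ as $\kappa\to\infty$. Some restriction on $\kappa$ is unavoidable.

**Theorem 3.** *For every $R$, there is an instance with bounded demand and $h=c=1$ in which $\inf_S\mathcal C(\pi^{S,\infty})>R\cdot\mathrm{OPT}$.*

### 3.1. Constraints on the benchmark

**Lemma 2.** *Let $\mathcal J$ be a random family of disjoint subintervals of $(0,T]$, each of length at most $n$. Suppose that each event $\{(i,j]\in\mathcal J\}$ is determined by $D_{i+1},\dots,D_T$. Then*

$$E\sum_{J\in\mathcal J}\big(X(J)-z\big)\le T\delta.$$

*The same bound holds if each such event is instead determined by $D_1,\dots,D_j$.*

*Proof.* Equation (1) and $I_j\ge0$ give

$$e(i,j]\ge X(i,j]-\big(I_i+\tilde q(i,j]\big).$$

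Since $j-i\le n$, the term in parentheses is $\mathcal F_i$-measurable. It has mean $z$ and is independent of the event $\{(i,j]\in\mathcal J\}$. Multiply by the indicator of this event, sum over intervals, and take expectations. By disjointness, the left side is at most $E\,e(0,T]=T\delta$.

The second statement follows from the first because reversing $D_1,\dots,D_T$ preserves their joint law. ∎

Take $T=n$, and select a prefix attaining $M$ whenever $M>z$. Together with (3), this gives

$$f(z)\le n\delta,\qquad V=f(0)-n\delta\le z. \tag{5}$$

### 3.2. Approximation of the lost-sales rate

The next two lemmas hold for any $r\in[0,\mu]$. They do not use (5), and we will reuse them in Section 4.

**Lemma 3.** *Let $y,w\ge0$, $S=nr+y+w$, and $u=r+y/n$. The lost-sales rate of $\pi^{S,u}$ is at most $(f(y)+f(w))/n$.*

*Proof.* Call a nonnegative sequence $\lambda$ a *cover* if

$$D(J)-\lambda(J)\le S+u(|J|-n)\qquad\text{for every interval } J \text{ with } |J|\ge n. \tag{6}$$

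A cover may depend on future demands.

We first show that any cover bounds the cumulative lost sales $\Lambda_t=D(0,t]-A_t$, in the sense that

$$\Lambda_t\le\lambda(0,t]+S+D(0,n]. \tag{7}$$

This is clear for $t<n$, and it carries over from $t-1$ to $t$ if nothing is lost in period $t$. Otherwise $A_t=Q_t$, and unrolling (2) leaves two cases.

- If $Q_t=(t-n+1)u$, then (6) for $J=(0,t]$ gives $\Lambda_t\le\lambda(0,t]+S$.
- If $Q_t=S+A_i+u(t-i-n)$ for some $0\le i\le t-n$, then (6) for $J=(i,t]$ gives $\Lambda_t\le\Lambda_i+\lambda(i,t]$.

In either case (7) follows by induction.

We now construct a cover. For each integer $m$, define a nonnegative sequence $\phi^m$ supported on $(m,m+n]$, and a nonnegative sequence $\psi^m$ supported on $(m-n,m]$. Their partial sums, for $0\le k\le n$, are

$$\phi^m(m,m+k]=\Big(\max_{0\le j\le k}X(m,m+j]-y\Big)^+,\qquad \psi^m(m-k,m]=\Big(\max_{0\le j\le k}X(m-j,m]-w\Big)^+.$$

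Their total masses have means $f(y)$ and $f(w)$. Let $\lambda=n^{-1}\sum_m(\phi^m+\psi^m)$. By stationarity, $E\lambda_t=(f(y)+f(w))/n$.

Fix $J=(i,j]$ with $|J|\ge n$, and fix a residue class modulo $n$. The class has points $m_1<\dots<m_k$ in $J$, with $k\ge1$. Cut $J$ at these points. The first piece, $(i,m_1]$, has $X$-sum at most $w+\psi^{m_1}(J)$. The piece that starts just after $m_a$ has $X$-sum at most $y+\phi^{m_a}(J)$. Hence

$$X(J)\le w+ky+\sum_{m\text{ in the class}}(\phi^m+\psi^m)(J).$$

The values of $k$ over the $n$ classes add up to $|J|$. Averaging over the classes gives

$$X(J)\le w+y|J|/n+\lambda(J).$$

This is (6), because $S-nu=w$. Taking expectations in (7) completes the proof. ∎

### 3.3. Approximation of inventory

**Lemma 4.** *For the policy in Lemma 3 and $t\ge n$,*

$$O_t\le y+\max\Big\{w-X(t-n,t],\ \max_{0\le k<n}\big(-X(t-k,t]\big)\Big\}. \tag{8}$$

*Consequently, $EO_t\le y+w-n\delta+f(w)$.*

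*Proof.* Unrolling the recursion for $A_t$ over $n$ periods gives

$$O_t=\max\Big\{Q_t-A_{t-n}-D(t-n,t],\ \max_{0\le k<n}\big(Q_t-Q_{t-k}-D(t-k,t]\big)\Big\}.$$

Now use $Q_t-A_{t-n}\le S$ and $Q_t-Q_{t-k}\le ku\le kr+y$ to obtain (8). The right side of (8) equals

$$y-X(t-n,t]+\max\Big\{w,\ \max_{0\le j\le n}X(t-n,t-n+j]\Big\},$$

which has the stated mean. ∎

*Proof of Theorem 1.* Take $y=\theta z$ and $w=z$. By (5), $f(w)\le n\delta$ and $f(y)\le n\delta+(1-\theta)z$. Lemmas 3 and 4 give the two bounds. For $\theta=1$ the cost is at most $2(hz+c\delta)$, and Lemma 1 gives the comparison with $\mathrm{OPT}$. ∎

### 3.4. Approximation without a cap

We charge each episode of lost sales to one interval in Lemma 2.

*Proof of Theorem 2.* Write $S=nr+s$. By (3), $s=z+\theta\,EM$.

Mark the first period $v\ge n$ in which a sale is lost. After marking $v$, mark the first period from $v+n$ onward in which a sale is lost, and continue in this way. Every loss from period $n$ onward lies in $[v,v+n-1]$ for some marked $v$.

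Fix a marked $v$, and let $\Delta$ be the amount lost in that period. We have $A_v=Q_v=S+A_{v-n}$. For $0\le k<n$, it follows that

$$Q_{v+k}-Q_v=S-(A_v-A_{v+k-n})\ge S-D(v+k-n,v]+\Delta.$$

Since $O_v=0$, the total loss in $[v,v+n-1]$ is

$$\Delta+\max_{0\le k<n}\big(D(v,v+k]-(Q_{v+k}-Q_v)\big)\le\max_{0\le k<n}X(v+k-n,v+k]-s\le(U_v-s)+M_v,$$

where

$$U_v=\max_{1\le i\le n}X(v-i,v],\qquad M_v=\max_{0\le k\le n}X(v,v+k].$$

Also $U_v\ge s$, because $D(v-n,v]\ge A_v-A_{v-n}=S$.

Marked periods are stopping times, so $M_v$ has conditional mean $EM$ given the past. The conditional expected loss in $[v,v+n-1]$ is therefore at most

$$(U_v-s)+EM\le\frac{U_v-s+\theta\,EM}{\theta}=\frac{U_v-z}{\theta}.$$

For each marked $v\le T$, select an interval $(v-i,v]$ attaining $U_v$. These intervals are disjoint and have length at most $n$. Each selection is determined by $D_1,\dots,D_v$. By Lemma 2, the expected loss in periods $n,\dots,T$ is at most $T\delta/\theta$.

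Finally, $O_t=S-(A_t-A_{t-n})$ for $t\ge n$. The average inventory is therefore at most

$$S-n(\mu-\delta/\theta)=z+\theta V+n\delta(\theta+1/\theta-1).$$

Using $V\le z$ gives (4). The two coefficients in (4) are equal when $(\kappa-1)\theta^2+(\kappa+1)(\theta-1)=0$. For $\kappa\ge1$, the root in $(0,1]$ gives the stated factor. ∎

### 3.5. A class of instances proving that the cap is needed

Our instances have nearly constant demand, with rare dips on many different scales. A constant order is affected by the dips only through their variance. A base-stock policy passes each dip into its pipeline, where the dips interact as in last-passage percolation.

Let $\nu$ be a finite measure with finite support in $(0,\infty)$. Consider a marked Poisson process in the plane with intensity $dx\,dy\,\nu(dw)$. Let $\Pi(x,y)$ be the largest total mark of a chain in $[0,x]\times[0,y]$ that increases in both coordinates, and let $g(t)=E\Pi(t,t)$. Area-preserving rescaling gives $E\Pi(x,y)=g(\sqrt{xy})$. Since $g$ is nonnegative and superadditive, $g(t)/t$ converges to $\gamma(\nu):=\sup_t g(t)/t$.

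**Lemma 5.** *For every integer $K\ge1$, there is such a measure with $\int w^2\,d\nu=K$ and $\gamma(\nu)\ge(4K/21)^{3/4}$.*

*Proof.* A unit mass at 1 has $\gamma(\nu)\ge g(1)\ge1-e^{-1}>1/2$.

Suppose that $\gamma(\nu)\ge\gamma\ge1/2$. Form $\nu_\varepsilon$ by adding mass $\varepsilon^2$ at $1/\varepsilon$, which raises the second moment by 1. Let $t=(27\gamma/4)^{1/3}\ge3/2$. Take a square of side $t/\varepsilon$, and multiply all lengths and marks by $\varepsilon$. The new points now have unit intensity and unit marks. As $\varepsilon\to0$, the expected weight of the best chain of old points in an $x\times y$ rectangle has lower limit at least $\gamma\sqrt{xy}$.

Put $\alpha=(x+y)/2$ and $\beta=(x-y)/2$. The region

$$t/3\le\alpha\le2t/3,\qquad |\beta|\le3/(4t)$$

lies in $[0,t]^2$ and has area 1. Using $\sqrt{\alpha^2-\beta^2}\ge\alpha-\beta^2/\alpha$, each point of the region satisfies

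$$\sqrt{xy}+\sqrt{(t-x)(t-y)}\ge t-\frac{6\beta^2}{t}\ge t-\frac{27}{8t^3}=t-\frac1{2\gamma}.$$

With probability $1-e^{-1}$, the region contains a new point. In that case, route the chain through it. This gains 1 from the new mark and loses at most $1/2$ from the old marks in the limit. The old points are independent of the new ones, so Fatou's lemma gives

$$\liminf_{\varepsilon\to0}\gamma(\nu_\varepsilon)\ge\gamma+\frac{1-e^{-1}}{2t}>\gamma+\frac{\gamma^{-1/3}}7.$$

By convexity, each such step raises $\gamma^{4/3}$ by at least $4/21$. Since $(1/2)^{4/3}>4/21$, induction completes the proof. ∎

*Proof of Theorem 3.* Take $\nu$ from Lemma 5, and put $\gamma_K=(4K/21)^{3/4}$. Choose $t$ with $g(t)/t>\gamma_K/2$.

Divide $[0,t]^2$ into $m^2$ cells of side $\eta=t/m$. Let $Z_{ij}$ be the largest mark in row $i\in\{0,\dots,m-1\}$ and column $j\in\{1,\dots,m\}$, or zero if that cell is empty. These variables are i.i.d. and bounded. A generic copy $Z$ has $EZ=O(\eta^2)$ and standard deviation $\sigma\le\eta\sqrt K$. Define

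$$\Pi_m=\max_{i_1\le\dots\le i_m}\sum_{j=1}^mZ_{i_j,j}.$$

Almost surely, no column contains two points once $m$ is large, and then $\Pi_m\ge\Pi(t,t)$. By Fatou's lemma, we can fix $m$ so large that

$$E\Pi_m/m-EZ\ge\eta\gamma_K/2. \tag{9}$$

Consider the instance with $n=m$, $h=c=1$, and demand distributed as $B-Z$. Here $B$ is twice the largest mark in the support of $\nu$, so $\mu\ge\sigma$.

*Cost of base-stock.* Split time into cycles of $m(m+1)$ periods. Within a cycle, write the demand in period $j+im$ as $B-Z_{ij}$. Remove the $m$ periods $j+i_jm$ along a sequence attaining $\Pi_m$. The remaining periods split into $m$ windows of $n$ consecutive periods each.

A base-stock policy sells at most $S$ in any such window. Its expected sales in a cycle are therefore at most $mS+mB-E\Pi_m$. Since $O_t=S-(A_t-A_{t-n})$, its expected cost over $T$ periods is $T(S+\mu)-(n+1)EA_T+O(1)$. Hence, for every $S$,

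$$\mathcal C(\pi^{S,\infty})\ge S+\mu-(S+B-E\Pi_m/m)=E\Pi_m/m-EZ.$$

*Cost of the optimum.* Order $\mu-\xi$ in every period, where $\xi=\sigma/\sqrt2$. The inventory is then a random walk reflected at zero, with drift $-\xi$ and step variance $\sigma^2$. Its stationary mean is at most $\sigma^2/(2\xi)$ (Kingman 1962), and the lost-sales rate is $\xi$. Thus $\mathrm{OPT}\le\sqrt2\,\sigma\le\eta\sqrt{2K}$.

By (9), the ratio of the two costs is at least $\gamma_K/(2\sqrt{2K})$. This tends to infinity with $K$. ∎

## 4. Dual-Sourcing Guarantees

We now allow backlogging and a fast supplier with any lead time $L_e<L$.

**Theorem 4.** *In every dual-sourcing instance, the infimum of the cost over capped dual-index policies is at most $\frac92\,\mathrm{OPT}$.*

Two features prevent a direct appeal to Theorem 1. The benchmark can absorb demand through backlog, so (5) no longer holds. Also, when $b$ is much smaller than $h$, the benchmark may hold almost no stock. We must then control the upper tail of our inventory as well as its mean.

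### 4.1. Constraints on the benchmark

Write $I=I_0$ and $H=EG(I)$, so that the plan costs $H+c\delta$. Its expedited inventory position is

$$Y_t=I_t+D(t-\ell,t]=I_{t-\ell}+(q+e)(t-\ell,t],$$

which is $\mathcal F_{t-\ell}$-measurable. Let $\bar y=EY_0$ and $N=D(-\ell,0]$. Then $I=Y_0-N$, with $Y_0$ and $N$ independent. Jensen's inequality gives

$$EG(\bar y-N)\le H,\qquad E(N-\bar y)^+\le EI^-. \tag{10}$$

**Lemma 6.** *The following inequalities hold, where $W$ is taken independent of $N$ in (c).*

*(a) $EG\big(\bar y+dr-D(0,n]\big)\le H+bd\delta$.*

*(b) $f(EI^++\theta V)\le(d\delta+EI^-)/\theta$ for $\theta\in(0,1]$.*

*(c) $E(\bar y-V+W-N)^+\le EI^+$.*

*(d) $V\le H(1/h+1/b)$.*

*Proof.* (a) Equation (1) gives

$$Y_0+q(0,d]-D(-\ell,d]=I_d-e(0,d].$$

The variable $Y_0+q(0,d]$ is $\mathcal F_{-\ell}$-measurable and has mean $\bar y+dr$. The interval $(-\ell,d]$ has length $n$. Apply Jensen's inequality conditionally on its demands, and use $G(x-x')\le G(x)+bx'$ for $x'\ge0$.

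(b) Equation (1) also gives $X(0,d]-I_0-\tilde q(0,d]\le e(0,d]+I_d^-$. Taking positive parts and conditioning on $D_1,\dots,D_d$ yields

$$E\big(X(0,d]-EI\big)^+\le d\delta+EI^-. \tag{11}$$

Put $x=EI^++\theta V$. Let $\tau$ be the first $k$ with $X(0,k]>x$, and let $\mathcal A=\{\tau\le d\}$. By the argument for (3), the maximum of the walk over the remaining $d-\tau$ steps has conditional mean at most $(d-\tau)\delta+V$. Therefore

$$f(x)\le E\big[X(0,\tau]-x+(d-\tau)\delta;\mathcal A\big]+VP(\mathcal A)=E\big[X(0,d]-x;\mathcal A\big]+VP(\mathcal A).$$

The expectation on the right is nonnegative. Hence

$$\theta f(x)\le E\big[X(0,d]-x+\theta V;\mathcal A\big]\le E\big(X(0,d]-EI^+\big)^+.$$

Now apply (11) and $EI^+\ge EI$.

(c) Let $R_k=-X(-\ell-k,-\ell]$ for $0\le k\le d$, and realize $W$ as $\max_kR_k$. Equation (1) gives

$$Y_0\ge Y_{-k}+\tilde q(-k,0]+R_k.$$

The first two terms on the right are $\mathcal F_{-k-\ell}$-measurable. They have total mean $\bar y$ and are independent of $R_1,\dots,R_k$.

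For $y\ge0$, let $\tau$ be the first $k\ge0$ with $R_k>y$, and let $\mathcal A=\{\tau\le d\}$. Summing over the values of $\tau$, and restarting the walk at $\tau$, gives

$$E[R_\tau;\mathcal A]\le E[Y_0-\bar y;\mathcal A],\qquad E[W;\mathcal A]\le E[R_\tau;\mathcal A]+VP(\mathcal A). \tag{12}$$

It follows that $E(W-y)^+\le E(Y_0-\bar y+V-y)^+$. For $y<0$, the same inequality follows from Jensen's inequality. Substitute $y=V-\bar y+N$ and average over $N$.

(d) Both inequalities in (12) remain valid if an independent coin decides whether the stopping rule uses $R_k>y$ or $R_k\ge y$. Choose $y$ and the coin so that $P(\mathcal A)=\beta:=b/(h+b)$.

On $\mathcal A$ we have $R_\tau\ge y$, and off $\mathcal A$ we have $W\le y$. Thus $y\le E[R_\tau;\mathcal A]/\beta$ and

$$V\le(1-\beta)y+E[R_\tau;\mathcal A]+\beta V.$$

Together these give $\beta(1-\beta)V\le E[R_\tau;\mathcal A]$. Since $\mathcal A$ is independent of $N$, (12) yields

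$$\beta(1-\beta)V\le E[I-EI;\mathcal A]=(1-\beta)E[I;\mathcal A]-\beta E[I;\mathcal A^c]\le\frac{H}{h+b}.$$

Dividing by $\beta(1-\beta)$ proves (d). ∎

### 4.2. Proof of Theorem 4

Consider a capped dual-index policy with finite $S^e$. Let $O_t$ be the amount by which its expedited inventory position exceeds $S^e$. Its own deliveries satisfy

$$O_t=(O_{t-1}+q_t-D_{t-\ell})^+,\qquad e_t=(O_{t-1}+q_t-D_{t-\ell})^-,$$

$$q_{t+d}=\min\big\{u,\ S^r-S^e-O_t-q(t,t+d-1]\big\}.$$

After a time shift of $\ell$ periods, this is the lost-sales system (2) with $d$ in place of $n$ and $S=S^r-S^e$. Expedited units play the role of lost sales. The net inventory is $S^e+O_t-D(t-\ell,t]$, and its last term is independent of $O_t$.

For $x\ge0$, choose $S^r-S^e=dr+2x$ and $u=r+x/d$. Lemmas 3 and 4 with $y=w=x$ show that, for large $t$,

$$\text{expediting rate}\le\frac{2f(x)}d,\qquad EO_t\le2x-d\delta+f(x). \tag{13}$$

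When $x=0$, inequality (8) also shows that $O_t$ is bounded above by a copy of $W$.

Put $\rho=h/b$ and $\kappa=c/(hd)$. In each of three cases, we give a policy that costs at most $\frac92(H+c\delta)$.

**Case 1: $\kappa\rho\ge2/9$.** Use only the regular supplier, with $S^r=\bar y+dr$. By Lemma 6(a), the cost is at most

$$H+bd\delta=H+\frac{c\delta}{\kappa\rho}\le\frac92(H+c\delta).$$

**Case 2: $\kappa\rho<2/9$ and $\kappa\le8/9$.** Take $x=0$. By (3) and (13), the expediting rate is at most $2\delta+2V/d$.

If $h\le b$, take $S^e=\bar y$. By (10), the holding and backlog cost is at most $H+hV$.

If $h>b$, take $S^e=\bar y-V$. Lemma 6(c) bounds the holding cost by $hEI^+$. Since $O_t\ge0$, (10) bounds the backlog cost by $b(EI^-+V)$.

In both cases, the total cost is at most $H+\min\{h,b\}V+2cV/d+2c\delta$. By Lemma 6(d), this is at most

$$\big(2+\min\{\rho,1/\rho\}+2\kappa+2\kappa\rho\big)H+2c\delta.$$

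If $\kappa\le1/2$, then $\min\{\rho,1/\rho\}+2\kappa\le2$. If $1/2\le\kappa\le8/9$, the same quantity is at most $2/(9\kappa)+2\kappa\le73/36$. The coefficient of $H$ is therefore at most

$$2+\frac{73}{36}+\frac49=\frac{161}{36}<\frac92.$$

**Case 3: $\kappa\rho<2/9$ and $\kappa>8/9$.** Here $\rho<1/4$. Take $S^e=\bar y$ and $x=EI^++\frac35V$. Lemma 6(b) gives $f(x)\le\frac53(d\delta+EI^-)$. By (10) and (13), the cost is at most

$$H+h\big(2x-d\delta+f(x)\big)+\frac{2c}{d}f(x)\le H+2hEI^++\frac65hV+\Big(\frac{5\rho}3+\frac{10\kappa\rho}3\Big)bEI^-+\Big(\frac{10}3+\frac2{3\kappa}\Big)c\delta.$$

Lemma 6(d) gives $hV\le\frac54H$. The coefficient of $bEI^-$ is at most $\frac5{12}+\frac{20}{27}<2$, and the coefficient of $c\delta$ is at most $\frac{49}{12}$. Since $H=hEI^++bEI^-$, the cost is at most

$$\Big(1+2+\frac32\Big)H+\frac{49}{12}c\delta\le\frac92(H+c\delta).$$

The three cases are exhaustive, and Lemma 1 completes the proof. ∎

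## 5. Conclusion

Capped policies built from a few averages of the benchmark have universal guarantees in both models: a factor of 2 for lost sales and 9/2 for dual sourcing. For lost sales, the cap is necessary for such a guarantee. It can be dropped when the penalty is large, and the guarantee then improves toward the golden ratio.

The exact worst-case ratios remain open. For lost sales, our bound is strictly below 2 whenever $c>h(L+1)$, and it would be interesting to extend this to all penalties. One source of slack is that Lemma 3 may count the same large demand in both its forward and backward sequences. For dual sourcing, our proof adds the safety stocks for the two lead times separately. A joint analysis of the two may lower the constant.

## References

Bergquist J, Elmachtoub AN (2023) Static pricing guarantees for queueing systems. arXiv:2305.09168.

Chen X, Chen Y, Mo B, Ying J, Zhou Y (2026) Agentic discovery of simple symbolic inventory policies. arXiv:2611.29440.

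Ganguly S, Ginsburg V, Nam K (2024) Last passage percolation in hierarchical environments. Preprint.

Goldberg DA, Katz-Rogozhnikov DA, Lu Y, Sharma M, Squillante MS (2016) Asymptotic optimality of constant-order policies for lost sales inventory models with large lead times. *Mathematics of Operations Research* 41.

Huh WT, Janakiraman G, Muckstadt JA, Rusmevichientong P (2009) Asymptotic optimality of order-up-to policies in lost sales inventory systems. *Management Science* 55.

Johansen SG, Thorstenson A (2008) Pure and restricted base-stock policies for the lost-sales inventory system with periodic review and constant lead times. *International Symposium on Inventories*.

Karlin S, Scarf H (1958) Inventory models of the Arrow–Harris–Marschak type with time lag. *Studies in the Mathematical Theory of Inventory and Production*. Stanford University Press.

Kingman JFC (1962) Some inequalities for the queue GI/G/1. *Biometrika* 49.

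Komlós J (1967) A generalization of a problem of Steinhaus. *Acta Mathematica Academiae Scientiarum Hungaricae* 18.

Levi R, Janakiraman G, Nagarajan M (2008) A 2-approximation algorithm for stochastic inventory control models with lost sales. *Mathematics of Operations Research* 33.

Sheopuri A, Janakiraman G, Seshadri S (2010) New policies for the stochastic inventory control problem with two supply sources. *Operations Research* 58.

Sun J, Van Mieghem JA (2019) Robust dual sourcing inventory management: Optimality of capped dual index policies and smoothing. *Manufacturing & Service Operations Management* 21.

Tong W, Xu Y (2026) Improved asymptotic approximation guarantees for continuous-review lost-sales and dual-sourcing inventory models. arXiv:2611.24889.

Veeraraghavan S, Scheller-Wolf A (2008) Now or later: A simple policy for effective dual sourcing in capacitated systems. *Operations Research* 56.

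Xin L (2021) Understanding the performance of capped base-stock policies in lost-sales inventory models. *Operations Research* 69.

Xin L (2022) 1.79-approximation algorithms for continuous review single-sourcing lost-sales and dual-sourcing inventory models. *Operations Research* 70.

Xin L (2026) Preprint establishing a 7/3 guarantee for capped base-stock policies, as reported in Chen et al. (2026).

Xin L, Goldberg DA (2016) Optimality gap of constant-order policies decays exponentially in the lead time for lost sales models. *Operations Research* 64.

Xin L, Goldberg DA (2018) Asymptotic optimality of tailored base-surge policies in dual-sourcing inventory systems. *Management Science* 64.

Zipkin P (2008) Old and new methods for lost-sales inventory systems. *Operations Research* 56.
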